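# Bounded Essential Arity is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the unavoidable minors of a finite function with many essential variables. As a consequence, there is an algorithm that tells whether the polymorphisms between two given finite relational structures have bounded essential arity.

## 1 Introduction

We describe two kinds of sequences of functions between finite sets, which we call *test families*. Apart from finitely many parameters, a function of the first kind sees only the order in which the letters of its input first occur. A function of the second kind only counts letters modulo a prime. We prove that a minion has unbounded essential arity exactly when it contains a test family. For the minion $\mathrm{Pol}(\mathbf A,\mathbf B)$ of polymorphisms between two finite structures, only finitely many test families have to be tried. Thus one can decide whether $\mathrm{Pol}(\mathbf A,\mathbf B)$ has bounded essential arity, whether it is finitely generated, and whether the number of homomorphisms $\mathbf A^n\to\mathbf B$ is a polynomial in $n$.

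Bounded essential arity, together with the absence of constant polymorphisms, is the basic NP-hardness criterion for promise constraint satisfaction [1, 2]. Larrauri [10] proved that several of the standard tractability criteria are undecidable, and pointed out that decidability is open for most natural algebraic conditions. We settle the question for this one. We do not decide the more general criterion of [2], which asks only for a minion homomorphism into a minion of bounded essential arity without constants.

The closest earlier results are those of Willard [15] and of Kearnes and Kiss [9]. Willard showed that, in a function with many essential variables, two of them can be identified at the cost of at most two essential variables. This allows one to certify boundedness, but not unboundedness. Kearnes and Kiss characterized the finite algebras whose terms have bounded essential arity. Their methods depend on composing operations, which is not possible in a minion.

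## 2 What are Minions?

Fix finite nonempty sets $A$ and $B$, and put $k=|A|$. We assume that $k\ge2$, since otherwise every function on $A$ is constant. We call the elements of $A$ *letters*. The monoid of words over $A$ is $A^*$, and $\varepsilon$ is the empty word.

A *minor* of $f:A^n\to B$ is a function of the form
$$(x_1,\dots,x_m)\mapsto f(x_{\pi(1)},\dots,x_{\pi(n)}),$$
where $\pi:\{1,\dots,n\}\to\{1,\dots,m\}$ is any map. A *minion* on $(A,B)$ is a set $\mathcal M$ of functions $A^n\to B$, $n\ge1$, that is closed under taking minors [12, 2].

A coordinate $i$ is *sensitive* for $f$ at a point $t\in A^n$ if the value $f(t)$ can be changed by changing $t_i$ alone. It is *essential* if it is sensitive at some point. The *essential arity* of $f$ is its number of essential coordinates. A minion has *bounded essential arity* if these numbers are bounded as $f$ ranges over it.

Let $\mathbf A$ and $\mathbf B$ be relational structures on $A$ and $B$ in the same finite signature. A *polymorphism* is a homomorphism $f:\mathbf A^n\to\mathbf B$. In other words, whenever the $n$ columns of a matrix belong to a relation $R^{\mathbf A}$, applying $f$ to the rows gives a tuple in $R^{\mathbf B}$. The polymorphisms form a minion $\mathrm{Pol}(\mathbf A,\mathbf B)$. Finite algebras are included, since an operation can be replaced by its graph.

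Besides Ramsey's theorem, we shall use two partition theorems. A *$j$-parameter word of length $N$* is a map $\rho:\{1,\dots,N\}\to\{0,1,\dots,j\}$ that takes each of the values $1,\dots,j$, with their first occurrences in this order. Suppose that $\sigma$ is an $n$-parameter word of length $N$ and $\tau$ is a $j$-parameter word of length $n$. With the convention $\tau(0)=0$, the composite $\tau\circ\sigma$ is a $j$-parameter word of length $N$.

**Graham–Rothschild Theorem** [6]. *Given $j\le n$ and a finite set of colors, there is an $N$ such that for every coloring of the $j$-parameter words of length $N$, some $n$-parameter word $\sigma$ of length $N$ has all its composites $\tau\circ\sigma$ of one color.*

**Van der Waerden's Theorem.** *For each $N$ there is a number $W(N)$ such that every map from $W(N)$ consecutive integers to $B$ is constant on an arithmetic progression of $N$ distinct terms.*

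The numbers in both theorems have primitive recursive upper bounds [13].

## 3 The Test Families

### 3.1 Families

A minion need not be closed under substituting constants for variables. To make up for this, our functions carry $k$ *parameters* $z=(z_c)_{c\in A}\in A^A$, one for each letter. Let $\iota$ be the tuple with $\iota_c=c$. The variable $z_c$ imitates the constant $c$ when $z=\iota$.

Given $\Phi:A^A\times A^*\to B$ and $n\ge0$, the *$n$-th member* of $\Phi$ is the function of $k+n$ variables
$$\Phi_n(z,x_1,\dots,x_n)=\Phi(z,x_1x_2\cdots x_n).$$

**Definition 3.1** *The function $\Phi$ is a* family *if there are letters $a$ and $b$, its* blank *and its* mark*, such that*

- (F1) $\Phi(z,u\,z_a\,v)=\Phi(z,uv)$ *for all $z\in A^A$ and $u,v\in A^*$;*
- (F2) $\Phi(\iota,b)\ne\Phi(\iota,\varepsilon)$.

*A minion* contains *$\Phi$ if it contains every $\Phi_n$.*

By (F1), $\Phi_m$ is a minor of $\Phi_n$ whenever $m\le n$.

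### 3.2 The Two Kinds of Test Family

For a word $w$, let $\mathrm{ofo}(w)$ be the result of deleting all but the first occurrence of each letter. (Functions that factor through this map were studied by Lehtonen [11].)

**Definition 3.2** *A family $\Phi$ is a* first-occurrence family *if $\Phi(z,w)$ depends only on $z$ and $\mathrm{ofo}(w)$. It is a* modular family *with prime modulus $p$ if $\Phi(z,w)$ depends only on $z$ and on the number of occurrences in $w$ of each letter, taken modulo $p$. A* test family *is a family of either kind.*

A test family is given by a finite table, and (F1) and (F2) can be checked on the table. In particular, there are only finitely many first-occurrence families, and only finitely many modular families for each $p$, and we can list them.

### 3.3 Disjunctions

**Definition 3.3** *A function $g(z,x_1,\dots,x_N)$ is an* $N$-disjunction *if there are letters $a\neq b$ such that*
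$$g(\iota,x)\ne g(\iota,a,\dots,a)$$
*for every $x\in\{a,b\}^N$ other than $(a,\dots,a)$.*

We shall always find disjunctions in the following way.

**Lemma 3.1** *Let $f\in\mathcal M$, let $t$ be a point of its domain, and let $D_1,\dots,D_N$ be disjoint sets of coordinates at which $t$ has the value $a$. Suppose that for every nonempty $S\subseteq\{1,\dots,N\}$, changing $a$ to $b$ on $\bigcup_{i\in S}D_i$ changes the value of $f$. Then $\mathcal M$ contains an $N$-disjunction.*

Proof: Substitute $x_i$ in the coordinates belonging to $D_i$, and $z_{t_j}$ in every other coordinate $j$. ∎

## 4 If $\mathcal M$ Contains a Test Family

**Theorem 4.1**

1. *A minion that contains a family has unbounded essential arity, and has at least $2^n$ members of arity $k+n$.*
2. *There is an algorithm that decides, given $\mathbf A$ and $\mathbf B$, whether $\mathrm{Pol}(\mathbf A,\mathbf B)$ contains a test family.*

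Some examples will show what these families look like, and why both kinds are needed.

**Example:** Let $\mathbf A$ and $\mathbf B$ be the complete graphs on $\{0,1,2\}$ and $\{0,1,2,3\}$. Put
$$\Phi(z,w)=\begin{cases}3&\text{if } z_0=0\text{ and every letter of } w\text{ is }0\\ z_0&\text{otherwise.}\end{cases}$$
This is a first-occurrence family with blank $0$ and mark $1$. Each $\Phi_n$ arises from the proper coloring $z_0$ by giving a new color to part of one color class. So it is a polymorphism.

Next let $\mathbf A=\mathbf B$ be $\mathbb Z_p$ with the relation $x_1-x_2+x_3=x_4$. The polymorphisms are the affine functions. They contain the modular family
$$\Phi(z,x_1\cdots x_n)=z_0+\sum_i(x_i-z_0).$$
For any family of affine functions with mark $b$, we have $\Phi(\iota,b^t)=\Phi(\iota,\varepsilon)+ct$ for some $c\ne0$. So there is no first-occurrence family here, and no modulus other than $p$ occurs.

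Finally, the monotone Boolean functions contain the first-occurrence family $z_0\vee x_1\vee\dots\vee x_n$. They contain no modular family, because the sequence $\Phi(\iota,b^t)$ would be monotone, periodic and nonconstant.

The difficulty in part (2) of the theorem is that there are infinitely many primes. The next two lemmas dispose of the large ones.

**Lemma 4.1** *For $n\ge k$ one can compute a number $N(n)\ge n$ such that every $N(n)$-disjunction has among its minors the $n$-th member of a first-occurrence family.*

Proof: Let $g$ be an $N$-disjunction, with letters $a$ and $b$. For a $j$-parameter word $\rho$ of length $N$, put
$$g_\rho(z,x_1,\dots,x_j)=g(z,x_{\rho(1)},\dots,x_{\rho(N)}),$$
where $x_0$ stands for $z_a$. Color $\rho$ by the function $g_\rho$. There are at most $|B|^{k^{k+j}}$ colors.

Apply the Graham–Rothschild Theorem for $j=1,\dots,k-1$ in succession. If $N$ exceeds a computable bound, we obtain an $n$-parameter word $\sigma$ and functions $\gamma_0,\dots,\gamma_{k-1}$ such that $g_{\tau\circ\sigma}=\gamma_j$ for every $j$-parameter word $\tau$ of length $n$.

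Given $z$ and $w$, let $c_1\cdots c_j$ be the word $\mathrm{ofo}(w)$ with the letter $z_a$ deleted. Then $j\le k-1$, and we define
$$\Phi(z,w)=\gamma_j(z,c_1,\dots,c_j).$$
Condition (F1) is immediate. We have $\Phi(\iota,\varepsilon)=g(\iota,a,\dots,a)$, while $\Phi(\iota,b)=g(\iota,x)$ for some $x\in\{a,b\}^N$ in which $b$ occurs. This gives (F2), so $\Phi$ is a first-occurrence family.

If $w=x_1\cdots x_n$, put $\tau(i)=0$ when $x_i=z_a$, and $\tau(i)=l$ when $x_i=c_l$. Then $\tau$ is a $j$-parameter word, and
$$g_\sigma(z,x_1,\dots,x_n)=g_{\tau\circ\sigma}(z,c_1,\dots,c_j)=\Phi(z,w).$$
Thus $\Phi_n$ is the minor $g_\sigma$ of $g$. ∎

**Lemma 4.2** *Let $N\ge2$. If $\mathcal M$ contains a modular family with modulus $p\ge W(N)$, then $\mathcal M$ contains an $N$-disjunction.*

Proof: Let the family be $\Phi$, with blank $a$ and mark $b$. The rule $\chi(t)=\Phi(\iota,b^t)$ defines a function on $\mathbb Z_p$, which is nonconstant by (F2). By van der Waerden's Theorem, $\chi$ is constant on a progression of $N$ terms with some difference $d$, where $0<d<p$.

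Since $d$ generates $\mathbb Z_p$, we can extend this progression backwards until the value of $\chi$ changes. This gives a $t$ with $0\le t<p$ and
$$\chi(t)\ne\chi(t+d)=\chi(t+2d)=\dots=\chi(t+Nd).$$
Apply Lemma 3.1 to $\Phi_{t+Nd}$ at the point $(\iota,b^ta^{Nd})$, dividing the last $Nd$ coordinates into $N$ sets of size $d$. ∎

**Lemma 4.3** *Suppose that all relations of $\mathbf A$ have arity at most $r$, where $r\ge1$.*

1. *A first-occurrence family $\Phi$ is contained in $\mathrm{Pol}(\mathbf A,\mathbf B)$ iff $\Phi_{rk}$ is a polymorphism.*
2. *A modular family $\Phi$ with modulus $p$ is contained in $\mathrm{Pol}(\mathbf A,\mathbf B)$ iff $\Phi_{(p-1)k^r}$ is a polymorphism.*

Proof: Suppose that some $\Phi_n$ is not a polymorphism. This is witnessed by a matrix with at most $r$ rows, having $k$ columns for the parameters and $n$ columns for the $x_i$. We shall delete some of the latter $n$ columns without changing the value of $\Phi$ on any row.

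For (1), keep only those columns in which the word $x_1\cdots x_n$ of some row has the first occurrence of a letter. There are at most $rk$ of these. For (2), delete $p$ equal columns for as long as this is possible. At most $(p-1)k^r$ columns remain.

In either case some $\Phi_m$, with $m$ at most the stated bound, is not a polymorphism. This $\Phi_m$ is a minor of the member named in the lemma, so that member is not a polymorphism either. ∎

We can now prove Theorem 4.1. Let $\Phi$ be a family. By (F1) and (F2), each $x_i$ is sensitive for $\Phi_n$ at $(\iota,a,\dots,a)$. For $I\subseteq\{1,\dots,n\}$, substitute $z_a$ for the $x_i$ with $i\notin I$. In the resulting minor, $x_i$ is essential exactly when $i\in I$. This proves (1).

For (2), put $N=N(rk)$. Suppose that $\mathrm{Pol}(\mathbf A,\mathbf B)$ contains a modular family with modulus $p\ge W(N)$. By Lemmas 4.2 and 4.1, it contains the member $\Phi_{rk}$ of some first-occurrence family $\Phi$. By Lemma 4.3, it contains all of $\Phi$. So it is enough to try the first-occurrence families and the modular families with modulus less than $W(N)$. These form a finite list, and Lemma 4.3 gives a finite test for each. ∎

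## 5 If $\mathcal M$ Contains No Test Family

**Theorem 5.1** *A minion on $(A,B)$ that contains no test family has bounded essential arity.*

Suppose, for a contradiction, that $\mathcal M$ contains no test family and has unbounded essential arity. We shall first find some family in $\mathcal M$. We then show that this family is computed by a finite group, that the group is nilpotent, and that its center yields a modular family.

**Lemma 5.1** *There is an $N\geq 1$ such that $\mathcal M$ contains no $N$-disjunction.*

Proof: Otherwise, by Lemma 4.1, $\mathcal M$ contains the $n$-th member of some first-occurrence family for each $n\ge k$. There are only finitely many such families, so one of them, say $\Phi$, occurs for infinitely many $n$. Since earlier members are minors of later ones, $\mathcal M$ contains $\Phi$. ∎

We fix this $N$ for the rest of the section. The next lemma holds for arbitrary functions. Its Boolean case is due to Simon [14], whose argument we follow.

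**Lemma 5.2** *If $f:A^n\to B$ has at most $s$ sensitive coordinates at every point, then its essential arity is at most $sk^{2s}$.*

Proof: Let $Z\subseteq A^n$ be nonempty. Call a coordinate *free* at $t\in Z$ if every change of $t$ in that coordinate alone stays in $Z$. We claim that if every point of $Z$ has at most $d$ coordinates that are not free, then $|Z|\ge k^{n-d}$.

Use induction on $n$, the case $n=0$ being clear. Cut $Z$ into $k$ slices according to the last coordinate. If all the slices are nonempty, each has at least $k^{n-1-d}$ points. If one is empty, then the last coordinate is nowhere free, so a nonempty slice has at least $k^{(n-1)-(d-1)}$ points. This proves the claim.

Now let $i$ be essential, and let $Z_i$ be the set of points at which $i$ is sensitive. For $t\in Z_i$, choose $t'$ differing from $t$ only at $i$, with $f(t')\ne f(t)$. A coordinate that is sensitive at neither $t$ nor $t'$ is free at $t$ in $Z_i$. Hence $|Z_i|\ge k^{n-2s}$. The lemma follows because $\sum_i|Z_i|\le sk^n$. ∎

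**Lemma 5.3** *$\mathcal M$ contains a family.*

Proof: By Lemma 5.2, members of $\mathcal M$ can have arbitrarily many coordinates sensitive at a single point. By the pigeonhole principle, there are letters $a$ and $b$ with the following property. For every $L$ there are $f\in\mathcal M$, a point $t$, and $L$ coordinates at which $t$ equals $a$, such that changing any one of them to $b$ changes $f(t)$. Call these coordinates $x_1,\dots,x_L$, and substitute $z_{t_j}$ in every other coordinate $j$. We obtain a function $g(z,x_1,\dots,x_L)\in\mathcal M$.

Fix $n\ge1$. Color each set $I\subseteq\{1,\dots,L\}$ with $|I|\le n$ by a function of $k+|I|$ variables, namely the one obtained from $g$ by substituting $z_a$ for the $x_i$ with $i\notin I$ and keeping the other variables in order. If $L$ is large, Ramsey's theorem gives a set of $n$ indices all of whose $j$-element subsets have the same color $\psi_j$, for each $j\le n$. The sequence $\psi_0,\dots,\psi_n$ has these properties:

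1. each $\psi_j$ belongs to $\mathcal M$;
2. for $j\geq1$, substituting $z_a$ for any one of the $x$-variables of $\psi_j$ gives $\psi_{j-1}$;
3. $\psi_1(\iota,b)\ne\psi_0(\iota)$.

There are only finitely many such sequences of each length. König's lemma therefore gives an infinite sequence with the same properties. Its terms are the members of a family. ∎

Fix such a family $\Phi$, with blank $a$. Until after Lemma 5.5 we also fix $z\in A^A$, and we write $\varphi(w)=\Phi(z,w)$.

Give $B^{A^*}$ the product topology. The monoid $A^*$ acts on this compact metrizable space by the continuous maps
$$(w\xi)(u)=\xi(uw).$$
Let $X$ be the closure of the orbit $\{w\varphi:w\in A^*\}$. Then $X$ is invariant under the action.

We use the following standard facts about the compact space $\beta A^*$ of ultrafilters on $A^*$; see [7].

- Concatenation extends to an associative product on $\beta A^*$, and $q\mapsto qq'$ is continuous for each $q'$.
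- Every nonempty closed subsemigroup contains an idempotent.
- A homomorphism between word monoids extends to a continuous homomorphism between their spaces of ultrafilters.
- The rule $q\xi=\lim_{w\to q}w\xi$ defines an action of $\beta A^*$ on $X$, and $q\mapsto q\xi$ is continuous for each $\xi$.

**Lemma 5.4** *Every idempotent of $\beta A^*$ acts as the identity on $X$.*

Proof: Suppose not. Choose $\Delta\subseteq A$ minimal such that some idempotent $e\in\beta\Delta^*$ acts nontrivially. Then $\Delta\ne\emptyset$. Choose $c\in\Delta$, and let $\pi$ be the homomorphism that erases the letter $c$. The element $\pi(e)$ is an idempotent of $\beta(\Delta\setminus\{c\})^*$, so it acts as the identity. Choose $\xi\in X$ and $u\in A^*$ with $(e\xi)(u)\ne\xi(u)$.

For $S\subseteq\{1,\dots,N\}$, put $e_i^S=e$ if $i\in S$, and $e_i^S=\pi(e)$ otherwise. Put
$$\xi_i^S=e_i^Se_{i+1}^S\cdots e_N^S\,\xi,\qquad \xi_{N+1}^S=\xi .$$
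Then $\xi_1^S=e\xi$ if $S\ne\emptyset$, and $\xi_1^\emptyset=\xi$.

We choose words $w_1,\dots,w_N$ one at a time. Write $w_i^S=w_i$ if $i\in S$, and $w_i^S=\pi(w_i)$ otherwise. We require that, for all $S$,
$$\xi_{i+1}^S(u\,w_1^S\cdots w_i^S)=\xi_1^S(u).\tag{1}$$
For $i=0$ this is trivial. Suppose that it holds for $i-1$. The point $\xi_i^S$ is the limit along $e$ of $w\xi_{i+1}^S$ if $i\in S$, and of $\pi(w)\xi_{i+1}^S$ otherwise. Evaluate this limit at the word $u\,w_1^S\cdots w_{i-1}^S$. Since $B$ is finite, the set of choices of $w_i$ that satisfy (1) for this $S$ belongs to the ultrafilter $e$. There are finitely many $S$, so some $w_i$ works for all of them.

Since $\xi$ is in the closure of the orbit of $\varphi$, there is a word $v$ such that $v\varphi$ agrees with $\xi$ on all the words $u\,w_1^S\cdots w_N^S$. Hence
$$\varphi(u\,w_1^S\cdots w_N^S\,v)=\begin{cases}\xi(u)&\text{if } S=\emptyset\\ (e\xi)(u)&\text{otherwise.}\end{cases}$$

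By (F1), erasing a letter has the same effect on $\varphi$ as replacing it by $z_a$. In the word $uw_1\cdots w_Nv$, let $D_i$ be the set of positions of $c$ within $w_i$, and write $z_a$ in all these positions. Changing $z_a$ back to $c$ on any nonempty union of the $D_i$ changes the value of $\varphi$. Lemma 3.1, applied to the appropriate member of $\Phi$, gives an $N$-disjunction in $\mathcal M$. This contradicts Lemma 5.1. ∎

The following proof is a version of Ellis's argument for distal flows [5], combined with the classical fact that an infinite subshift is not distal.

**Lemma 5.5** *The set $X$ is finite, and every word acts on it as a permutation.*

Proof: Let $q\in\beta A^*$. The set $(\beta A^*)q$ is a closed subsemigroup, so it contains an idempotent $q'q$. By Lemma 5.4, $q'$ acts as a left inverse of $q$. Thus the maps of $X$ induced by $\beta A^*$ form a monoid in which every element has a left inverse. They therefore form a group. In particular, each word $u$ acts as a homeomorphism, and its inverse $u^{-1}$ is induced by an ultrafilter.

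Suppose that $X$ is infinite. For each $n$ there are distinct $\xi_n,\eta_n\in X$ that agree on all words of length less than $n$. Let $w_n$ be a shortest word on which they differ. Then $|w_n|\ge n$, and $w_n\xi_n$ differs from $w_n\eta_n$ at $\varepsilon$.

If $w_n=uv$, then $u^{-1}(w_n\xi_n)=v\xi_n$ and $u^{-1}(w_n\eta_n)=v\eta_n$. By the minimality of $w_n$, these two points agree on all words of length less than $|u|$.

Pass to a subsequence along which $w_n\xi_n\to\xi$ and $w_n\eta_n\to\eta$, and along which, for each $j$, the prefix of $w_n$ of length $j$ is eventually a fixed word $u_j$. Then $\xi(\varepsilon)\ne\eta(\varepsilon)$. By the continuity of $u_j^{-1}$, the points $u_j^{-1}\xi$ and $u_j^{-1}\eta$ agree on all words of length less than $j$.

Let $q_j\in\beta A^*$ induce $u_j^{-1}$, and let $q$ be a cluster point of the sequence $(q_j)$. Then $(q\xi,q\eta)$ is a cluster point of the sequence $(q_j\xi,q_j\eta)$, so $q\xi=q\eta$. This is impossible, because $q$ acts bijectively. ∎

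We now let $z$ vary. Write $h_z(w)$ for the permutation of the space $X$ belonging to $z$ that is induced by the word $w$. Since this space is finite, it is just the orbit of $\Phi(z,\cdot)$. Therefore
$$h_z(w)=h_z(w')\iff \Phi(z,uwv)=\Phi(z,uw'v)\text{ for all }u,v\in A^*.\tag{2}$$
In particular, $h_z(z_a)=1$.

Put $h(w)=(h_z(w))_{z\in A^A}$ and $G=h(A^*)$. Then $G$ is a finite group, generated by the elements $h(c)$ with $c\in A$. It is nontrivial by (F2). Any group word can be written without inverses, and with the same values in $G$, by replacing $t^{-1}$ with $t^{|G|-1}$.

By a *commutator of weight $d$* we mean an element $[h(c_1),\dots,h(c_d)]$ with $c_1,\dots,c_d\in A$. Here $[g_1]=g_1$ and $[g_1,\dots,g_d]=[[g_1,\dots,g_{d-1}],g_d]$. The use of commutators to compute disjunctions, as in the next lemma, is familiar from the theory of programs over groups [3].

**Lemma 5.6** *Every commutator of weight $d\ge kN$ is trivial.*

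Proof: Let $V(t_1,\dots,t_d)$ be a word without inverses that represents $[t_1,\dots,t_d]$ in $G$. Suppose that $h_z(V(c_1,\dots,c_d))\ne1$ for some $z$. By (2), there are words $u$ and $v$ with
$$\Phi(z,u\,V(c_1,\dots,c_d)\,v)\ne\Phi(z,uv).$$

Some letter $c$ occurs at least $N$ times among $c_1,\dots,c_d$, say at the indices $j_1,\dots,j_N$. Let $D_i$ be the set of positions of the displayed word that come from the variable $t_{j_i}$. Change $c$ to $z_a$ on any nonempty union of the $D_i$. Then some entry of the commutator has trivial image under $h_z$, and hence so does the commutator. By (2), the value of $\Phi$ becomes $\Phi(z,uv)$. Lemma 3.1 gives an $N$-disjunction in $\mathcal M$, contrary to Lemma 5.1. ∎

We are ready to finish the proof of Theorem 5.1. Since $G$ is nontrivial, Lemma 5.6 shows that there is a largest $d\ge1$ for which some commutator of weight $d$ is nontrivial. The commutators of weight $d$ commute with all the generators of $G$. So they generate a nontrivial central subgroup.

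Let $m$ be the exponent of this subgroup, let $p$ be a prime dividing $m$, and put $\ell=m/p$. The $\ell$-th powers of the commutators of weight $d$ are central and have order dividing $p$. At least one of them is nontrivial.

Let $V(t_1,\dots,t_d)$ be a word without inverses that represents $[t_1,\dots,t_d]^\ell$ in $G$. By (2), there are letters $c_1,\dots,c_d$, a tuple $y\in A^A$, and words $u,v$ such that
$$\Phi(y,u\,V(c_1,\dots,c_d)\,v)\ne\Phi(y,uv).\tag{3}$$

For $z\in A^A$, let $z\circ y$ be the tuple $(z_{y_c})_{c\in A}$. Let $z(u)$ be the word obtained from $u$ by replacing each letter $c$ with $z_c$, and similarly for $v$. Put $V_z(x)=V(x,z_{c_2},\dots,z_{c_d})$, and define
$$\Psi(z,x_1\cdots x_n)=\Phi\big(z\circ y,\ z(u)\,V_z(x_1)\cdots V_z(x_n)\,z(v)\big).$$
We check the following.

1. Each $\Psi_n$ is obtained from a member of $\Phi$ by substituting variables for variables. So it belongs to $\mathcal M$.
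2. The elements $h(V_z(x))$ are central and have order dividing $p$. By (2), $\Psi(z,w)$ depends only on $z$ and on the letter counts of $w$ modulo $p$.
3. Put $a'=y_a$. Then $z_{a'}=(z\circ y)_a$, so $h_{z\circ y}(z_{a'})=1$. Hence $h_{z\circ y}(V_z(z_{a'}))=1$. By (2), $\Psi$ satisfies (F1) with blank $a'$.
4. For $z=\iota$, inequality (3) says that $\Psi(\iota,c_1)\ne\Psi(\iota,\varepsilon)$. So $\Psi$ satisfies (F2) with mark $c_1$.

Thus $\mathcal M$ contains the modular family $\Psi$. This contradiction proves the theorem. ∎

## 6 The Algorithm

**Theorem 6.1** *It is decidable whether $\mathrm{Pol}(\mathbf A,\mathbf B)$ has bounded essential arity, for given finite structures $\mathbf A$ and $\mathbf B$. When it does, the largest essential arity of a polymorphism can be computed.*

Proof: By Theorems 4.1(1) and 5.1, the essential arity is unbounded iff the minion contains a test family. Theorem 4.1(2) decides this.

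Suppose that the essential arity is bounded. Search for an $s$ such that no polymorphism of arity $k+s+1$ has $s+1$ sensitive coordinates at one point. The search succeeds. No polymorphism of any arity then has $s+1$ sensitive coordinates at a point $t$, since we could substitute $z_{t_j}$ in each of its other coordinates $j$. By Lemma 5.2, all essential arities are at most $sk^{2s}$. Inessential variables can be removed by taking a minor, so it remains only to inspect the polymorphisms of arity at most $\max(1,sk^{2s})$. ∎

The same algorithm answers several other questions. The equivalence of (1) and (2) below is known; see [8, Proposition 2.6.11].

**Corollary 6.1** *For a minion $\mathcal M$ on $(A,B)$, the following are equivalent:*

1. *$\mathcal M$ has bounded essential arity;*
2. *$\mathcal M$ is finitely generated;*
3. *$\mathcal M$ has only finitely many subminions;*
4. *the number of $n$-ary members of $\mathcal M$ is a polynomial in $n$;*
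5. *the number of $n$-ary members of $\mathcal M$ is $o(2^n)$.*

*Each of these conditions is decidable for $\mathcal M=\mathrm{Pol}(\mathbf A,\mathbf B)$.*

Proof: Suppose that all essential arities are at most $E$, where $E\ge1$. Every member then generates the same minion as some member of arity at most $E$. This gives (2) and (3). The number of $n$-ary members having a prescribed set of $j$ essential coordinates is a number $e_j$ depending only on $j$. So there are $\sum_{j\le E}e_j\binom nj$ members of arity $n$, which gives (4) and (5).

Conversely, suppose that (1) fails. Taking minors does not increase essential arity, so (2) fails. The members of essential arity at most $j$ form a subminion for each $j$, so (3) fails. Theorems 5.1 and 4.1(1) show that (4) and (5) fail. ∎

Finally, Theorem 5.1 can be restated for a single function. In this form it is a Ramsey theorem. For another use of Ramsey theory to force finite-state behavior on words with a neutral letter, see [4].

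**Corollary 6.2** *For every $n\ge k$ there is an $E$ with the following property. Every function from a power of $A$ to $B$ with at least $E$ essential variables has among its minors the $n$-th member of a first-occurrence family, or of a modular family with modulus less than $W(N(n))$.*

Proof: Otherwise there are counterexamples of arbitrarily large essential arity. Their minors form a minion, which contains a test family by Theorem 5.1. If this family is modular with modulus at least $W(N(n))$, then Lemmas 4.2 and 4.1 put the $n$-th member of a first-occurrence family in the minion. In every case the minion contains one of the functions listed in the corollary. That function is a minor of one of the counterexamples, a contradiction. ∎
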